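\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the negative moment bound\\
in the Breuer--Major theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_n=n^{-1/2}\sum_{k=0}^{n-1}f(X_k)$, where $f$ is a polynomial and $X$
is a stationary Gaussian sequence with log-integrable spectral density. Hu,
Nualart, Tindel and Xu obtained convergence of densities in the Breuer--Major
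theorem by showing that each negative moment of the Malliavin norm $\|DV_n\|$
is bounded for large $n$. We give a short, elementary proof of this bound,
based on the Cholesky factorization and a one-dimensional integral. The
constant is explicit, and the moment of order $-p$ is controlled as soon as
$n>p(\deg f-1)$.
\end{abstract}

\section{Introduction}

Throughout, $X=\{X_k;\,k\ge0\}$ is a stationary sequence of jointly Gaussian
variables with mean $0$, variance $1$ and covariance
$\E[X_jX_k]=\rho(j-k)$. To a real polynomial $f$ we associate the sums
\begin{equation}\label{eq:Vn}
V_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}f(X_k).
\end{equation}
Writing $H_j$ for the monic Hermite polynomial of degree $j$, the polynomial
case of the Breuer--Major theorem \cite{BM} reads as follows.

\begin{theorem}\label{thm:BM}
Let $f=\sum_{j=d}^q a_jH_j$ with $2\le d\le q$. Suppose that
$\sum_{v\in\Z}|\rho(v)|^d<\infty$ and that
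$\sigma^2=\sum_{j=d}^q j!\,a_j^2\sum_{v\in\Z}\rho(v)^j$ is positive. Then
$V_n$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{theorem}

To pass from convergence in law to uniform convergence of the densities and
their derivatives, one needs bounds on the negative moments of the norm of
the Malliavin derivative $DV_n$; see \cite{HLN,NN}. Hu, Nualart, Tindel and
Xu \cite{HNTX} found such bounds under the following condition.

\begin{hypothesis}\label{hyp}
There is a spectral density $f_\rho\ge0$, with
$\rho(v)=\int_{-\pi}^{\pi}e^{\mathrm iv\lambda}f_\rho(\lambda)\dd\lambda$
for all $v\in\Z$, and $\log f_\rho\in L^1([-\pi,\pi])$.
\end{hypothesis}

Their main result, from which they deduce the convergence of densities
\cite[Corollaries 1.6 and 1.7]{HNTX}, is the next statement.

\begin{theorem}[{\cite[Theorem 1.5]{HNTX}}]\label{thm:HNTX}
Assume Hypothesis \ref{hyp}, and let $f=\sum_{j=d}^q a_jH_j$ with
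$2\le d\le q$ and $\sigma^2\in(0,\infty)$. For each $p\ge1$ there is an
integer $n_0$ such that $\sup_{n\ge n_0}\E[\|DV_n\|^{-p}]<\infty$.
\end{theorem}

The proof in \cite{HNTX} extends an argument of Nourdin and Nualart
\cite{NN} for the quadratic variation of fractional Brownian motion. It uses
the causal moving average representation of $X$ to bound $\|DV_n\|^2$ from
below, in law, by a sum of squares. This sum is cut into blocks, the
Carbery--Wright inequality \cite{CW} is applied conditionally to each block,
and the resulting conditional expectations are estimated through Hermite
expansions. A second route is due to Herry, Malicet and Poly \cite{HMP}. They
bound negative moments for any $L^2$-bounded sequence in a finite sum of
Wiener chaoses whose top component has a nondegenerate Gaussian limit. Their
theorem is far more general. Its proof is an induction on the order of the
chaos, through a spectral study of the Malliavin Hessian.

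The aim of this note is to prove Theorem \ref{thm:HNTX} without any of these
tools. We obtain it in the following quantitative form.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp} and put
\[
\kappa=\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}
\log\big(2\pi f_\rho(\lambda)\big)\dd\lambda\Big)>0 .
\]
Let $f$ be any real polynomial of degree $q\ge2$, with leading coefficient
$a$. Then for every $p>0$ and every $n>p(q-1)$,
\begin{equation}\label{eq:main}
\E\big[\|DV_n\|^{-p}\big]\le
\big(q\,|a|\,\kappa^{q/2}\big)^{-p}\Big(1-\frac{p(q-1)}{n}\Big)^{-n}.
\end{equation}
\end{theorem}

The last factor in \eqref{eq:main} tends to $e^{p(q-1)}$, so the bound is
uniform over $n>p(q-1)$. In Theorem \ref{thm:HNTX}, the condition
$\sigma^2>0$ forces some $a_j$ to be nonzero, so that $2\le\deg f\le q$.
Hence Theorem \ref{thm:main} implies Theorem \ref{thm:HNTX}, with
$n_0=\lfloor p(q-1)\rfloor+1$.

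We keep one idea from \cite{NN,HNTX}: bound a sum of adapted squares from
below by a product, and integrate the factors one after another. The
simplification comes from two observations.
\begin{itemize}
\item Blocks are unnecessary. Each single term is the square of a polynomial
in the newest Gaussian innovation, and the leading coefficient of that
polynomial is \emph{deterministic}. This is all that is needed to bound its
small negative moments.
\item The leading coefficients matter only through their product, which is a
constant times a power of the determinant of the covariance matrix.
\end{itemize}

Section \ref{sec:prelim} contains a formula for $\|DV_n\|$ and two classical
estimates, whose proofs are included. Theorem \ref{thm:main} is proved in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge1$. Vectors and matrices are indexed by $\{0,\dots,n-1\}$, and
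$R=(\rho(j-k))_{j,k}$ is the covariance matrix of
$\mathbf X=(X_0,\dots,X_{n-1})^\top$.

\subsection{The covariance matrix}

Hypothesis \ref{hyp} is used only through the next inequality, which is the
easy half of Szeg\H{o}'s limit theorem \cite{GS}.

\begin{lemma}\label{lem:det}
Under Hypothesis \ref{hyp}, $R$ is positive definite and
$\det R\ge\kappa^n$.
\end{lemma}

\begin{proof}
Set $h=2\pi f_\rho$ and $\mu(\mathrm d\lambda)=\mathrm d\lambda/2\pi$ on
$[-\pi,\pi]$. Take an orthonormal basis $(u_j)$ of $\R^n$ with
$Ru_j=\theta_ju_j$, and let
$g_j(\lambda)=|\sum_k u_j(k)e^{\mathrm ik\lambda}|^2$. Each $g_j$ is a
bounded probability density with respect to $\mu$, so Jensen's inequality
gives
\[
\theta_j=u_j^\top Ru_j=\int h\,g_j\dd\mu
\ge\exp\Big(\int(\log h)\,g_j\dd\mu\Big)>0 .
\]
Moreover $\sum_jg_j(\lambda)=n$, this being the squared length of the vector
$(e^{\mathrm ik\lambda})_k$. Multiplying over $j$ proves the lemma.
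\end{proof}

\subsection{Malliavin calculus}

As usual (see \cite{NP}), we write $X_k=W(e_k)$, where $W$ is an isonormal
Gaussian process over a Hilbert space $\fH$ and
$\langle e_j,e_k\rangle_{\fH}=\rho(j-k)$. By the definition of the Malliavin
derivative, $DV_n=n^{-1/2}\sum_kf'(X_k)e_k$. Therefore
\begin{equation}\label{eq:norm}
\|DV_n\|^2=\frac1n\,Y^\top R\,Y,\qquad
Y=\big(f'(X_0),\dots,f'(X_{n-1})\big)^\top .
\end{equation}
No other fact from Malliavin calculus will be used.

\subsection{A key lemma}

The point of the following estimate is that it does not involve the lower
order coefficients.

\begin{lemma}\label{lem:poly}
Let $\xi$ be a standard Gaussian variable and let $Q$ be a polynomial of
degree $r\ge1$ with leading coefficient $c$. For $0<s<1/r$,
\[
\E\big[|Q(\xi)|^{-s}\big]\le\frac{|c|^{-s}}{1-rs}.
\]
\end{lemma}

\begin{proof}
The density of $\xi$ is less than $1/2$, so $\Prob(|\xi-z|\le t)\le t$ for
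all $z\in\C$ and $t>0$. Consequently
\[
\E\big[|\xi-z|^{-rs}\big]
=\int_0^\infty\Prob\big(|\xi-z|^{-rs}>u\big)\dd u
\le1+\int_1^\infty u^{-1/(rs)}\dd u=\frac1{1-rs}.
\]
Now factor $Q(x)=c\prod_{i=1}^r(x-z_i)$ over $\C$. By H\"older's inequality,
\[
\E\big[|Q(\xi)|^{-s}\big]
\le|c|^{-s}\prod_{i=1}^r\E\big[|\xi-z_i|^{-rs}\big]^{1/r}
\le\frac{|c|^{-s}}{1-rs}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $p>0$ and $n>p(q-1)$.

\medskip\noindent
\textit{Step 1: A triangular sum of squares.}
Since $R$ is positive definite, it can be written as
\[
R=LL^\top=T^\top T,
\]
where $L$ and $T$ are both \emph{lower} triangular with positive diagonal.
The first identity is the Cholesky factorization. The second is the Cholesky
factorization with the indices listed in reverse order. Taking determinants,
\begin{equation}\label{eq:diag}
\prod_mL_{mm}=\prod_mT_{mm}=(\det R)^{1/2}.
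\end{equation}
The vector $w=L^{-1}\mathbf X$ has independent standard Gaussian
coordinates, and $X_k=\sum_{j\le k}L_{kj}w_j$. Put $U=TY$. Then
\eqref{eq:norm} becomes
\[
\|DV_n\|^2=\frac1n\sum_{m=0}^{n-1}U_m^2,\qquad
U_m=T_{mm}f'(X_m)+\sum_{k<m}T_{mk}f'(X_k).
\]
Thus $U_m$ depends only on $w_0,\dots,w_m$, and $w_m$ enters only through
the term $T_{mm}f'(X_m)$. For fixed $w_0,\dots,w_{m-1}$, it follows that
$U_m$ is a polynomial in $w_m$ of degree $q-1$, with the deterministic
leading coefficient
\[
c_m=q\,a\,T_{mm}L_{mm}^{q-1}.
\]

\medskip\noindent
\textit{Step 2: Integration, one variable at a time.}
The arithmetic--geometric mean inequality gives
$\|DV_n\|^2\ge\prod_m|U_m|^{2/n}$, that is,
\[
\|DV_n\|^{-p}\le\prod_{m=0}^{n-1}|U_m|^{-p/n}.
\]
By Step 1 and Lemma \ref{lem:poly}, applied with $r=q-1$ and $s=p/n<1/r$,
\[
\E\big[\,|U_m|^{-p/n}\,\big|\,w_0,\dots,w_{m-1}\big]
\le|c_m|^{-p/n}\Big(1-\frac{p(q-1)}n\Big)^{-1}.
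\]
The right-hand side is a constant, and $U_0,\dots,U_{m-1}$ are functions of
$w_0,\dots,w_{m-1}$. Integrating the product successively in
$w_{n-1},w_{n-2},\dots,w_0$, we obtain
\begin{equation}\label{eq:prod}
\E\big[\|DV_n\|^{-p}\big]
\le\Big(\prod_{m=0}^{n-1}|c_m|\Big)^{-p/n}
\Big(1-\frac{p(q-1)}n\Big)^{-n}.
\end{equation}

\medskip\noindent
\textit{Step 3: Conclusion.}
By \eqref{eq:diag} and Lemma \ref{lem:det},
\[
\prod_{m=0}^{n-1}|c_m|=(q|a|)^n(\det R)^{q/2}
\ge\big(q\,|a|\,\kappa^{q/2}\big)^n .
\]
Inserting this in \eqref{eq:prod} gives \eqref{eq:main}. \qed

\begin{remark}
The condition $n>p(q-1)$ in Theorem \ref{thm:main} cannot be weakened. Take
the $X_k$ independent and $f(x)=x^q-\E[X_0^q]$. Then
$\|DV_n\|\le q|\mathbf X|^{q-1}$, and $\E[|\mathbf X|^{-p(q-1)}]=\infty$
when $n\le p(q-1)$. For even $q$, this example also satisfies the
assumptions of Theorem \ref{thm:HNTX}, with $d=2$.
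\end{remark}

\begin{remark}
Stationarity was needed only in Lemma \ref{lem:det}. For any centered
Gaussian vector $\mathbf X$ with invertible covariance matrix $R$, the same
proof gives \eqref{eq:main} with $(\det R)^{1/n}$ in place of $\kappa$.
\end{remark}

\end{document}
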